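# Breathing resonances and closing tongues of star-shaped patterns in binary Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the instability tongues of star-shaped patterns on the interface of a trapped immiscible binary condensate, for weak modulation of any of its three scattering lengths or two trap frequencies. Existing Floquet models hold the background fixed. We include its compressible motion and derive, in the thin-interface limit of the Gross-Pitaevskii equations, a growth rate with no adjustable parameter. It is a quadrature in general and has a closed form for subsonic interface waves. When the core scattering length is modulated, the growth coefficient has poles at the higher radial modes of the cloud and zeros at which the tongue closes. Irregular tongue widths therefore arise already in linear theory. Modulating both traps together excites no pattern in two dimensions, while modulating all couplings together measures the interfacial tension separately from buoyancy. The results extend to spherical interfaces.

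***Introduction.–*** A periodically forced liquid surface develops standing waves at half the forcing frequency [1]. On a closed boundary these waves look like stars. Bose-Einstein condensates (BECs) share this instability. Modulating the scattering length turns the rim of a single condensate into a polygon [2], and an oscillating force excites capillary waves between two immiscible condensates [3,4].

Maity *et al.* [5] found in Gross-Pitaevskii (GP) simulations that the circular interface of a ball-shell mixture forms $m$-fold stars when the core scattering length is modulated. They proposed using these stars to measure the interfacial tension. Their Floquet model treats the species as uniform fluids at rest and replaces the actual drive by a modulation of the core trap. Its tongues narrow steadily with frequency, whereas the simulated widths vary irregularly, a difference they ascribed to nonlinearity.

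Huang and Li [6] recently treated modulation of the interspecies scattering length, again on a fixed incompressible background. Svidzinsky and Chui [7] obtained the undriven modes of a compressible spherical ball-shell. To our knowledge, the tongues of the driven compressible system have not been derived.

In this letter we derive them for all five drives. An intraspecies drive launches radial sound, which modulates the tension, inertia and buoyancy of the interface. This feedback can dominate the growth rate or cancel it. It is related to the Bell-Plesset effect on pulsating interfaces [8] and to the resonant enhancement of bulk Faraday waves in elongated mixtures [9].

The statement about common trap modulation is exact for the GP equations. The other results are leading terms of expansions in interface thickness and drive amplitude, with remainders estimated by power counting. We do not give a mathematical convergence proof, and we report no simulations. Derivations are in the Supplemental Material.

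***Model.–*** A core $B$ and a shell $A$ obey the two-dimensional GP equations

$$
i\hbar\partial_t\psi_j=\Big[-\frac{\hbar^2\nabla^2}{2m_j}+\frac{m_j\omega_j^2r^2}{2}+\sum_k g_{jk}|\psi_k|^2\Big]\psi_j ,\tag{1}
$$

with $\kappa=g_{AB}/\sqrt{g_{AA}g_{BB}}>1$. The undriven trap frequency is common to both species and is set to 1. The quantities $g_{AA},g_{BB},g_{AB},\omega_A^2,\omega_B^2$ are modulated as $\cos\omega_Dt$, with small relative amplitudes $\eta_A,\eta_B,\eta_{AB},b_A,b_B$.

Let $\gamma_j=g_{jj}/m_j^2$. The Thomas-Fermi mass densities and pressures are $\rho_j=h_j/\gamma_j$ and $P_j=h_j^2/2\gamma_j$. Here $h_j=(R_j^2-r^2)/2$ is the squared sound speed. The interface lies at $r=R$, where both pressures equal $P$, and we write $x_j=R^2/R_j^2$. Integrating $P_j'=-\rho_jr$ expresses the equilibrium through the total masses $M_j$:

$$
P=\frac{M_A}{2\pi},\qquad x_B=1-\sqrt{\frac{M_A}{M_A+M_B}},\qquad R_j^2=R^2+2\sqrt{2\gamma_jP}.
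$$

The tension is that of the flat GP wall [10],

$$
\sigma=2P\min\int dz\Big[\xi_A^2f_A'^2+\xi_B^2f_B'^2+\tfrac12(f_A^2+f_B^2-1)^2+(\kappa-1)f_A^2f_B^2\Big].\tag{2}
$$

The healing lengths are $\xi_j=\hbar/(m_j\sqrt{2h_j(R)})$, and $(f_A,f_B)$ runs from $(0,1)$ to $(1,0)$. Define $\alpha_j=\partial\ln\sigma/\partial\ln\xi_j$ and $\beta=\partial\ln\sigma/\partial\ln\kappa$. Rescaling $z$ shows that $\alpha_A+\alpha_B=1$.

With $d=\xi_A+\xi_B$ and fixed $\kappa$ and $x_j$, we assume

$$
\varepsilon=md/R\ll1,\qquad \omega_D\ll(R/d)^{1/3}.
$$

The ball-shell is assumed stable, and the mode considered is not close to its stability threshold. We write $[\![f]\!]=f_B(R)-f_A(R)$.

***Results and Discussion.–*** A deformation $r=R+\zeta\cos m\theta$ has stiffness

$$
K_m=K_m^\sigma+R[\![\rho]\!],\qquad K_m^\sigma=\frac{\sigma}{R^2}\Big[m^2-\frac{1+2x}{(1-x)^2}\Big],\tag{3}
$$

where $x$ may be either $x_j$ at this accuracy. Its frequency solves

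$$
\omega_m^2[\![\rho\chi]\!]=K_m,\qquad [\![\rho\chi]\!]\simeq(\rho_A+\rho_B)R/m\quad(m\gg1),\tag{4}
$$

with the hypergeometric flow profiles $\chi_j$ of Eq. (S9). This is the two-dimensional counterpart of the relation in [7], with the force due to the tension gradient added.

The inertia contains the sum of the densities, as in [6]. The difference found in [5] results from a sign error, since the ratio $K_m(kR)/kK_m'(kR)$ of Bessel functions tends to $-R/m$. For the mixture of [5] the difference is only about 5% of the sum, so the error matters for the inferred tension.

Near $\omega_D=2\omega_m$ the pattern grows at a rate $s$ given by

$$
s^2=(\omega_m\mathcal G_m/4)^2-(\omega_D/2-\omega_m)^2 .\tag{5}
$$

The tongue therefore has full width $\omega_m|\mathcal G_m|$. Our main result is the coefficient $\mathcal G_m$. To state it, define $\nu\ge0$ by $\omega_D^2=2\nu(\nu+1)$ and set

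$$
F(z)={}_2F_1(1-\nu,2+\nu;2;z),\qquad H(z)={}_2F_1(2-\nu,3+\nu;3;z),
$$

$$
Y_B=\frac{F(x_B)}{x_BH(x_B)},\qquad Y_A=-\frac{F(1-x_A)}{x_AH(1-x_A)} .\tag{6}
$$

In a frame that dilates with the interface, the pressure there is modulated with relative amplitude

$$
\Pi=\frac{(1+Y_B)\eta_B-(1+Y_A)\eta_A-b_B+b_A}{Y_B-Y_A}.\tag{7}
$$

The interface densities, the trap strengths and the tension then have relative amplitudes

$$
u_j=\tfrac12(\Pi-\eta_j),\qquad \tilde b_j=\eta_j-2Y_ju_j,
$$

$$
\Sigma=\tfrac34\Pi-\tfrac14(\alpha_A\eta_A+\alpha_B\eta_B)+\beta\big(\eta_{AB}-\tfrac12\eta_A-\tfrac12\eta_B\big).\tag{8}
$$

For any density contrast and any $m\ll R/d$, $\mathcal G_m$ is the quadrature (S12). It simplifies when the Mach number $\mathrm{Ma}=\omega_mR/(m\sqrt{h_j(R)})$ of the wave is small. Since $\mathrm{Ma}^2\sim\varepsilon+[\![\rho]\!]/(m\rho_B)$, this covers small density jumps at every $m$, and all density jumps at large $m$. In that case

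$$
\boxed{\;\mathcal G_m=\frac{K_m^\sigma\,\Sigma+R\,[\![\rho(u+\tilde b)]\!]}{K_m}-3\,\frac{\rho_Au_A+\rho_Bu_B}{\rho_A+\rho_B}\;}\tag{9}
$$

with all densities evaluated at $R$. The three contributions come from tension, buoyancy and inertia.

The poles of $\Pi$ lie at radial eigenfrequencies of the cloud. The breathing mode at $\omega_D=2$ gives no pole: for $\omega_D\le2$ the series for $F$ and $H$ are positive, so $Y_B>0>Y_A$.

Consider now the protocol of [5], in which only $\eta_B$ is nonzero. For nearly equal masses, negligible static buoyancy and $m\gg1$, Eq. (9) becomes

$$
\frac{\mathcal G_m}{\eta_B}=-\frac{m}{\omega_D^2}+\frac58-\frac\beta2-\frac34\hat\Pi,\tag{10}
$$

$$
\hat\Pi=\frac{\pi\omega_D^2(4-\omega_D^2)}{8\sin\pi\nu}\,x^2(1-x)^2H(1-x)\big[F(x)+xH(x)\big],\tag{11}
$$

evaluated at $\omega_D=2\omega_m$. The first term arises because raising $g_{BB}$ makes the core lighter. It acts like a core-trap modulation with $b_B=-\eta_B/2$, which differs in sign and size from the equivalence adopted in [5]. Static changes of these two parameters are known to have opposite effects on buoyancy [11].

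The last term of Eq. (10) is the feedback of the radial motion. It has three consequences.

First, for generic $x$ there is a pole at each $\omega_D^2=2n(n+1)$ with $n\ge2$. Near the lowest one,

$$
\frac{\mathcal G_m}{\eta_B}\simeq-\frac m{12}+\frac{90\,x^2(1-x)^3}{\omega_D^2-12}.\tag{12}
$$

Exactly on this resonance the radial wave grows linearly in time. The pattern then grows as $\exp[\frac{45}{16}x^2(1-x)^3|\eta_B|t^2]$, so its onset time scales as $|\eta_B|^{-1/2}$ instead of $|\eta_B|^{-1}$.

Second, at large $m$ each pole has a neighbouring zero. The lowest lies at

$$
4\omega_m^2\simeq12+1080\,x^2(1-x)^3/m .\tag{13}
$$

There the tongue closes to first order in the drive, although the usual resonance condition holds. One can sweep through the pole and the zero by changing the total atom number $N$ at fixed composition. This leaves $x$ and $\beta$ unchanged, while the capillary part of $\omega_m^2$ scales as $N^{-1/2}$.

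Third, the feedback does not fade at high frequency. With $x=\sin^2(\vartheta/2)$ and $\nu\gg1$,

$$
\frac{\mathcal G_m}{\eta_B}\simeq-\frac m{\omega_D^2}+\frac14-\frac\beta2+\frac38\,\frac{\sin[(\nu+\frac12)(\pi-2\vartheta)]}{\sin\pi\nu}.\tag{14}
$$

At $\kappa=3$, near the value $2.5$ used in [5], one has $\beta=3/8$. The constant term is then only $1/16$, and the oscillating term typically exceeds it even far from a pole.

The drives used in [5] range from $3.2$ to $10.5$ trap frequencies. They thus run through the poles at $3.46,\ 4.90,\ 6.32,\ 7.75$ and $9.17$, and linear theory itself predicts irregular widths across this range. We do not claim a quantitative fit, because that cloud is too small for our two inequalities to be well satisfied.

Drives that treat the species alike behave differently. If both traps are modulated together, then $\mathcal G_m=0$. In fact no pattern is amplified at any amplitude or interface thickness, because the driven cloud is an exact dilation of the undriven one. This consequence of two-dimensional scale invariance [12] is an exception to the protocol independence suggested in [5].

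Next let all couplings be multiplied by $q(t)$, as happens when the axial confinement is modulated, and allow $\kappa$ to vary too. For $\mathrm{Ma}\ll1$ and finite drive amplitude, away from the higher radial resonances,

$$
\frac{d^2\zeta}{d\tau^2}+\omega_m^2\Big[(1-f_m)\,q+f_m\,q^{1/2}\,\frac{\sigma(\kappa(t))}{\sigma(\kappa)}\Big]\zeta=0 .\tag{15}
$$

Here $f_m=K_m^\sigma/K_m$ is the capillary share of the stiffness. The variables refer to the dilating frame, with $d\tau=dt/\lambda^2$ and $\ddot\lambda+\lambda=q/\lambda^3$.

For $q=1+\eta\cos\omega_Dt$ and fixed $\kappa$ one finds $\mathcal G_m=\eta(1-f_m/2)$. The frequency and the peak growth rate $s_m$ of a single pattern then give

$$
\sigma=\frac{2R^2\omega_m^2[\![\rho\chi]\!]}{m^2-(1+2x)/(1-x)^2}\Big(1-\frac{4s_m}{|\eta|\omega_m}\Big).\tag{16}
$$

This does not require a measurement of the small density jump, which a frequency alone cannot separate from the tension.

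For $q=f_m=1$, Eq. (15) is the Hill equation of Huang and Li [6]. Their simulation grew at about $13.9\ \mathrm{s^{-1}}$, against a predicted $7.5\ \mathrm{s^{-1}}$. Our leading-order theory does not explain that gap. Their drive, at $6.4$ trap frequencies, lies near a radial mode, where the finite-thickness terms that we omit can be enhanced.

***Conclusions/Future Challenges.–*** We have obtained the primary tongues of a trapped ball-shell mixture for all five drives, including the motion of the background. For an intraspecies drive, the radial spectrum determines where patterns grow anomalously fast and where their tongues close. A common modulation of the couplings avoids this effect at leading order and isolates the tension. The spherical case, left open in [5], is solved in the Supplemental Material. Finite-thickness corrections, nonlinear saturation and a numerical test of Eq. (13) remain to be addressed.

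---

# Supplemental Material

## I. Reduction to a thin interface

Write $\psi_j=\sqrt{\rho_j/m_j}\,e^{im_j\phi_j/\hbar}$ and $h_j=-\partial_t\phi_j-\frac12|\nabla\phi_j|^2-\frac12\omega_j^2r^2$. The GP Lagrangian is exactly

$$
L=\int d^2r\Big\{\sum_j\Big[\rho_jh_j-\frac{\hbar^2}{2m_j^2}|\nabla\sqrt{\rho_j}|^2-\frac{\gamma_j}2\rho_j^2\Big]-\kappa\sqrt{\gamma_A\gamma_B}\,\rho_A\rho_B\Big\}.
$$

No time derivative of $\rho_j$ occurs. At each instant the densities therefore solve a static problem with local chemical potentials $m_jh_j$, and $-L$ is its grand potential.

The phases are smooth on the scale $d$. To see this, integrate the continuity equation across the wall from the side where $\rho_j$ vanishes. The normal velocity of species $j$ then differs from that of the wall by $O(d)$ times a strain rate. The gradient expansion of the static grand potential [10] thus applies, and to first order in $d$,

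$$
L=\int_BP_B\,d^2r+\int_AP_A\,d^2r-\oint\sigma\,ds,\qquad P_j=\frac{h_j^2}{2\gamma_j}.\tag{S1}
$$

We evaluate $\sigma$ at the mean pressure $P=(P_A+P_B)/2$. Other choices amount to shifting the dividing curve by $O(d)$.

At the outer edge, quantum pressure acts in a layer of width $R(d/R)^{2/3}$, while sound varies over a length $R/\omega_D^2$. The layer is negligible for $\omega_D\ll(R/d)^{1/3}$.

Take a radial flow $U_j(r,t)$, add $\varphi_j(r,t)\cos m\theta$ to $\phi_j$, and displace the interface by $\zeta\cos m\theta$. Let $\mathcal D=\partial_t+U_j\partial_r$ and $|\nabla\varphi|^2=\varphi'^2+m^2\varphi^2/r^2$. The quadratic part of (S1) is

$$
\frac{L_2}{\pi}=\sum_j\int r\,dr\Big[\frac{(\mathcal D\varphi_j)^2}{2\gamma_j}-\frac{\rho_j}2|\nabla\varphi_j|^2\Big]-R\zeta[\![\rho\,\mathcal D\varphi]\!]-\frac12RK\zeta^2 .\tag{S2}
$$

We have dropped the dependence of $\sigma$ on $\varphi_j$. Since $\partial\sigma/\partial h\sim\rho d$, each dropped term has a counterpart in (S2) with $d$ replaced by the penetration depth $R/m$. The relative error is $O(\varepsilon)$.

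The terms in $\zeta^2$ give $RK=\sigma m^2/R+(r\sigma)''-[\![(rP_j)']\!]$. Radial force balance requires $[\![P_j]\!]=\Delta$ at $R$, where $\Delta=(r\sigma)'/r$. Hence

$$
K=\sigma m^2/R^2+\Delta'-[\![P_j']\!].\tag{S3}
$$

The gradient terms of $\sigma$ compete with buoyancy only when the density jump is $O(d/R)$. We may therefore evaluate them with $h_A=h_B=h$ and $\sigma\propto h^{3/2}$. The resulting error is a fraction $d/R$ of the buoyancy.

Set $y=x/(1-x)$, so that $rh'/h=-2y$ and $ry'=2y(1+y)$. Then

$$
\Delta=\frac\sigma R(1-3y),\qquad \Delta'=\frac{\sigma}{R^2}(3y^2-6y-1).
$$

Let $\rho_j=\sqrt{2P/\gamma_j}$ refer to the mean pressure. The actual densities differ from these by factors $1\pm\Delta/4P$, so

$$
-[\![P_j']\!]=R[\![\rho]\!]+\frac{R\Delta}{h}=R[\![\rho]\!]+\frac{\sigma}{R^2}\,2y(1-3y).
$$

The two geometric terms add to $-(1+y)(1+3y)\sigma/R^2$, which gives Eq. (3).

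## II. Transformation to the dilating frame

In $D$ dimensions and for any $\lambda(t)>0$, substitute [12]

$$
\psi_j=\lambda^{-D/2}e^{im_j\dot\lambda r^2/2\hbar\lambda}\,\tilde\psi_j(\mathbf r/\lambda,\tau),\qquad d\tau=dt/\lambda^2 .
$$

Equation (1) keeps its form, with

$$
\tilde\omega_j^2=\lambda^3(\ddot\lambda+\omega_j^2\lambda),\qquad \tilde g_{jk}=\lambda^{2-D}g_{jk}.\tag{S4}
$$

Suppose that $D=2$, the couplings are constant, and $\omega_A(t)=\omega_B(t)$. Solve $\tilde\omega_j^2=1$ with $\lambda(0)=1$ and $\dot\lambda(0)=0$. The term $\lambda^{-3}$ in this equation keeps $\lambda$ positive. Then $\tilde\psi_j$ is the undriven solution with the same initial data. Up to dilation, the driven cloud takes only the shapes that the undriven cloud takes. This proves the exact statement of the main text.

For a general weak drive, choose $\lambda=1+\lambda_1\cos\omega_Dt$ so that the interface is at rest. For $D=2$ the couplings are unchanged, and

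$$
\tilde b_j=b_j+(4-\omega_D^2)\lambda_1 .\tag{S5}
$$

For $\omega_D\ne2$, the difference $\tau-t$ is periodic and first order in the drive. Growth rates in the two frames therefore agree to first order. We work in the dilating frame from now on.

## III. Radial response of the mixture

Let the fluid displacement be $X_j(r)\cos\omega_Dt$, with $X_j(R)=0$. The continuity and Euler equations read

$$
\delta\rho_j=-\frac{(r\rho_jX_j)'}{r},\qquad \omega_D^2X_j=\gamma_j\,\delta\rho_j'+(\tilde b_j-\eta_j)r .\tag{S6}
$$

Setting $X_j=r\ell_j(z)$ with $z=r^2/R_j^2$ gives

$$
z(1-z)\ell_j''+(2-4z)\ell_j'-\tfrac12(4-\omega_D^2)\ell_j=\tfrac12(\tilde b_j-\eta_j).
$$

The homogeneous solution regular at the centre is $w_B=F(z)$. The one regular at the outer edge is $w_A=F(1-z)$. Therefore

$$
\ell_j=\frac{\eta_j-\tilde b_j}{4-\omega_D^2}\Big[1-\frac{w_j(z)}{w_j(x_j)}\Big].\tag{S7}
$$

At the interface, $u_j=\delta\rho_j/\rho_j=-2x_j\ell_j'(x_j)$. Using $F'=\frac14(4-\omega_D^2)H$, we obtain

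$$
2Y_ju_j=\eta_j-\tilde b_j .
$$

Since $P=\gamma_j\rho_j^2/2$ on both sides, $\Pi=\eta_j+2u_j$. Equation (S5) gives $\tilde b_B-\tilde b_A=b_B-b_A$. Eliminating $u_j$ and $\tilde b_j$ yields Eq. (7).

The tension (2) is $P$ times a function homogeneous of degree one in the lengths $\xi_j\propto(\gamma_jP)^{-1/4}$. Its logarithmic variation is $\Sigma$ of Eq. (8). At the resting interface $h_j'=-\tilde\omega_j^2R$, so (S3) varies by

$$
\delta K=K_m^\sigma\Sigma+R[\![\rho(u+\tilde b)]\!].\tag{S8}
$$

Two effects are omitted here.

- The $O(d)$ slip between the fluid and the wall changes $\delta K$ by $O(\rho d\,\omega_D^2)$ times the response. This is a relative change $O(\varepsilon)$ of $K_m$ per unit response.
- The geometric term in Eq. (3) varies when the density profile changes shape. This contributes $O(\sigma(1+\omega_D^2)/R^2)$ times the response. The part with $\omega_D^2$ is of the same order as the slip. The other part is a fraction $d/R$ of the buoyancy modulation, and it vanishes when the species are driven alike.

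## IV. Derivation of the amplitude equation

Without a drive, set $\varphi_j=\dot\zeta\chi_j(r)$ in the Euler-Lagrange equations of (S2). They give

$$
\nabla\cdot(h_j\nabla\chi_j)+\omega_m^2\chi_j=0,\qquad \chi_j'(R)=1,
$$

together with Eq. (4). The angular factor $\cos m\theta$ is understood. The regular solutions are

$$
\chi_B\propto r^m\,{}_2F_1\Big(a_+,a_-;m+1;\frac{r^2}{R_B^2}\Big),\qquad \chi_A\propto r^m\,{}_2F_1\Big(a_+,a_-;1;1-\frac{r^2}{R_A^2}\Big),\tag{S9}
$$

where $a_++a_-=m+1$ and $a_+a_-=(m-\omega_m^2)/2$. Integration by parts gives

$$
\mathcal N\equiv\sum_j\int\rho_j|\nabla\chi_j|^2r\,dr=R[\![\rho\chi]\!]+\omega_m^2\sum_j\int\frac{\chi_j^2}{\gamma_j}\,r\,dr.\tag{S10}
$$

With the drive on, take $\zeta=\mathrm{Re}[A(t)e^{-i\omega_Dt/2}]$ with slowly varying $A$, and average $L_2$ [13]. The action is stationary, so changes of $\chi_j$ do not contribute at first order. We exclude accidental resonances with another mode of the same $m$ at $\omega_m$ or $3\omega_m$.

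For an oscillation at frequency $\omega$, the undriven average of $L_2/\pi$ is $|A|^2/4$ times

$$
\omega^4\sum_j\int\frac{\chi_j^2}{\gamma_j}\,r\,dr-\omega^2\mathcal N+2\omega^2R[\![\rho\chi]\!]-RK_m .
$$

By Eqs. (4) and (S10), this vanishes at $\omega=\omega_m$ and has derivative $\mathcal N$ with respect to $\omega^2$.

For the driven terms, put $c=\cos\omega_Dt$ and $Z=\frac14\mathrm{Re}A^2$. At resonance the required averages are

$$
\langle c\zeta^2\rangle=Z,\quad\langle c\dot\zeta^2\rangle=\langle c\zeta\ddot\zeta\rangle=-\omega_m^2Z,\quad\langle c\ddot\zeta^2\rangle=\omega_m^4Z,\quad\langle\dot c\,\dot\zeta\ddot\zeta\rangle=-2\omega_m^4Z .
$$

The drive enters (S2) through $K$, $\rho_j$, $\gamma_j$, the flow $U_j=X_j\dot c$, and the displacement of the outer edge. Collecting these terms gives

$$
\frac{\langle L_2\rangle}{\pi}=\frac{\omega_m\mathcal N}2\Big[\mathrm{Re}(iA^*\dot A)+\Big(\frac{\omega_D}2-\omega_m\Big)|A|^2-\frac{\omega_m\mathcal G_m}4\mathrm{Re}A^2\Big],\tag{S11}
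$$

where

$$
\begin{aligned}
\mathcal N\mathcal G_m={}&\frac{R\,\delta K}{\omega_m^2}-2R[\![\chi\,\delta\rho]\!]-\sum_j\int\delta\rho_j|\nabla\chi_j|^2r\,dr\\
&+\omega_m^2\Big[\sum_j\int\frac{\eta_j\chi_j^2+4X_j\chi_j\chi_j'}{\gamma_j}\,r\,dr-\frac{(rX_A\chi_A^2)_{r=R_A}}{\gamma_A}\Big].
\end{aligned}\tag{S12}
$$

Every ingredient is given by (S6)–(S9). Varying (S11) yields

$$
i\dot A+(\omega_D/2-\omega_m)A=\tfrac14\omega_m\mathcal G_mA^*,
$$

whose exponents are those of Eq. (5).

Now let $\mathrm{Ma}\ll1$. The second line of (S12) is then a correction of order $\mathrm{Ma}^2$, and $\omega_m^2\mathcal N=RK_m[1+O(\mathrm{Ma}^2)]$. There are two cases.

**Large $m$.** Here $\chi_{B,A}\simeq\pm(R/m)e^{-m|r-R|/R}$, so $\mathcal N\simeq(\rho_A+\rho_B)R^2/m$. Over the depth $R/m$, the profile $\delta\rho_j$ changes by a fraction $O(m^{-1}+\mathrm{Ma})$ of the local wave amplitude. To this accuracy, both $R[\![\chi\delta\rho]\!]$ and the summed integral in the first line of (S12) equal

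$$
\mathcal N\,\frac{\rho_Au_A+\rho_Bu_B}{\rho_A+\rho_B}.
$$

This gives Eq. (9). At the narrow avoided crossings with modes of the outer edge, $\chi_A$ is not localized and (S12) must be used instead.

**$m$ of order one.** Here $\mathrm{Ma}\ll1$ means $\omega_m\ll1$. For drives with $\eta_A=\eta_B$ and $b_A=b_B$, one has $X_j=\delta\rho_j=0$, and (S12) reduces to Eq. (9) directly. For a differential drive, the buoyancy term exceeds the others by a factor of order $\omega_m^{-2}$. Equation (9) then has relative error $O(\mathrm{Ma}^2)$, unless the differential drives are tuned to cancel in that term.

Finally, for $g_{jk}\to q(t)g_{jk}$ choose $\lambda$ so that $\tilde\omega_j^2=q$. The Thomas-Fermi densities are then stationary at any amplitude, with $P\to qP$ and $\sigma\to q^{1/2}\sigma$. A change of $\kappa$ affects only $\sigma$ at leading order. Dropping the compressibility term of (S2) gives Eq. (15). Expanding it in $\eta$ gives Eq. (16).

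## V. Modulation of the core scattering length

Take $\rho_A=\rho_B=\rho$ and $\alpha_j=\frac12$. The small density jump needed to keep $K_1>0$ is a fraction $O(m^{-2})$ of $K_m$ and can be neglected. With $\Pi=\eta_B\hat\Pi$, the three terms of Eq. (9), divided by $\eta_B$, are

$$
\tfrac34\hat\Pi-\tfrac18-\tfrac12\beta,\qquad -\frac{\rho R}{2K_m}=-\frac{m}{\omega_D^2},\qquad \tfrac34-\tfrac32\hat\Pi .
$$

Their sum is Eq. (10).

The Wronskian of $F(x)$ and $F(1-x)$ is proportional to $x^{-2}(1-x)^{-2}$. As $x\to0$, $F(1-x)\sim1/[x\,\Gamma(1-\nu)\Gamma(2+\nu)]$. This fixes the constant:

$$
F'(x)F(1-x)+F(x)F'(1-x)=\frac{\sin\pi\nu}{\pi\nu(\nu+1)x^2(1-x)^2}.
$$

Substitution into $\hat\Pi=(1+Y_B)/(Y_B-Y_A)$ gives Eq. (11).

At an integer $\nu=n\ge2$, both $F$ and $H$ are polynomials. The residue is then a nonzero polynomial in $x$ and vanishes at only finitely many values. For $n=2$ one has $F=1-2x$, $H=1$ and $\omega_D^2-12\simeq10(\nu-2)$, which gives Eq. (12).

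To locate the zero, put $\omega_D^2=12+p/m$. As $m\to\infty$,

$$
\frac{\mathcal G_m}{m\eta_B}\to-\frac1{12}+\frac{90x^2(1-x)^3}{p}.
$$

This changes sign at the point (13). The full coefficient is real and continuous there, and the neglected terms are relatively small, so the zero survives them. The same argument applies at every pole with nonzero residue.

A pole term $\mathcal R/(\omega_n^2-\omega_D^2)$ is the response of one radial oscillator to the force $\mathcal R\cos\omega_Dt$. On resonance, its amplitude grows as $|\mathcal R|t/2\omega_D$. For $\omega_n=\omega_D=2\omega_m$, the pattern therefore grows at the rate $|\mathcal R|t/16$ and gains a factor $\exp(|\mathcal R|t^2/32)$. Equation (12) gives $|\mathcal R|=90x^2(1-x)^3|\eta_B|$. Nonlinear frequency shifts of order $(\eta_Bt)^2$ spoil the resonance at $t\sim|\eta_B|^{-2/3}$, which is later than the onset.

For large $\nu$, use $F(z)\propto P_\nu'(1-2z)$ and the Legendre asymptotics

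$$
P_\nu(\cos\vartheta)\propto(\sin\vartheta)^{-1/2}\cos\Phi(\vartheta),\qquad \Phi(\vartheta)=(\nu+\tfrac12)\vartheta-\tfrac\pi4 .
$$

Then $Y_B$ and $-Y_A$ equal a common factor of order $\nu$ times $\tan\Phi(\vartheta)$ and $\tan\Phi(\pi-\vartheta)$. The two phases add to $\pi\nu$, so

$$
\hat\Pi\simeq\frac{\sin\Phi(\vartheta)\cos\Phi(\pi-\vartheta)}{\sin\pi\nu},
$$

which gives Eq. (14).

At $\kappa=3$ and equal healing lengths, the exact wall is $f_{A,B}=(1\pm T)/2$ with $T=\tanh(z/\sqrt2\xi)$ [14]. The integrand of Eq. (2) is $(1-T^2)^2/2$, while $\kappa f_A^2f_B^2=3(1-T^2)^2/16$. Their ratio gives $\beta=3/8$.

## VI. Comparison with exact limits

**Static response.** At $\omega_D=0$, $Y_B=(1-x_B)/x_B$ and $Y_A=-1$. A change of the couplings then gives $\Pi=\eta_B$. In the laboratory frame $\Pi=\delta\ln(PR^4)$, and the equilibrium formulas indeed give $PR^4\propto\gamma_B$.

**Centre of mass.** Take $\sigma=0$, $m=1$, $\chi_j=r$ and $\omega_m=1$. For $\tilde b_A=\tilde b_B=\tilde b$, Kohn's theorem requires $\mathcal G_1=\tilde b$, whatever the couplings do.

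In (S12), the integral of $\delta\rho_j|\nabla\chi_j|^2$ vanishes by mass conservation. By (S6), the remaining integral is $\sum_j\int(r^2\delta\rho_j'+\tilde b\,r^3/\gamma_j)\,dr$. Integrate by parts, using $\rho_j'=-r/\gamma_j$ and $\delta\rho_A(R_A)=R_AX_A(R_A)/\gamma_A$. The result is

$$
R^2[\![\delta\rho]\!]+\frac{R_A^3X_A(R_A)}{\gamma_A}+\tilde b\big(\mathcal N-R^2[\![\rho]\!]\big).
$$

The other terms of (S12) cancel everything except $\tilde b\mathcal N$, as required.

**Single condensate.** For $\sigma=0$ and a common modulation $\eta$ of the couplings, (S12) and (S10) give $\mathcal G_m=\eta$ for every mode. This agrees with the Mathieu equation of [2].

## VII. Patterns on a spherical interface

For $D=3$, replace $\cos m\theta$ by a spherical harmonic of degree $l$. In the quadratic Lagrangian, $m^2$ becomes $l(l+1)$ and the measure becomes $r^2dr$. Now $\Delta=\sigma(2-3y)/R$, and the calculation of Sec. I gives

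$$
K_l=\frac\sigma{R^2}\Big[l(l+1)-\frac{2+x}{(1-x)^2}\Big]+R[\![\rho]\!].
$$

For a small core, $K_1$ vanishes at $[\![\rho]\!]/\rho=5\sigma/4PR$. This agrees with the displaced-droplet energy in Eq. (51) of [7].

By (S4), each coupling amplitude becomes $\tilde\eta=\eta-\lambda_1$. The radial equation is

$$
z(1-z)\ell_j''+\big(\tfrac52-\tfrac92z\big)\ell_j'-\tfrac12(5-\omega_D^2)\ell_j=\tfrac12(\tilde b_j-\tilde\eta_j).
$$

Its regular homogeneous solutions are $w_B={}_2F_1(a,a';\frac52;z)$ and $w_A={}_2F_1(a,a';2;1-z)$, where $a+a'=\frac72$ and $aa'=(5-\omega_D^2)/2$. Redefine

$$
Y_j=\frac{(5-\omega_D^2)\,w_j(x_j)}{4x_j\,w_j'(x_j)} .
$$

The matching conditions are $2Y_ju_j=\tilde\eta_j-\tilde b_j$ and $\Pi=\tilde\eta_j+2u_j$. The right side of Eq. (7) therefore equals $\Pi+\lambda_1$, and

$$
u_j=\tfrac12(\Pi+\lambda_1-\eta_j),\qquad(5-\omega_D^2)\lambda_1=\eta_j-b_j-2Y_ju_j .
$$

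The subsonic argument of Sec. IV does not depend on dimension. Equations (5), (8) and (9) thus hold with $\tilde\eta$ in place of $\eta$. For a common coupling amplitude $\eta$ and a common trap amplitude $b$,

$$
\mathcal G_l=\frac{b+(4-\omega_D^2)\eta}{5-\omega_D^2}\Big(1-\frac{f_l}2\Big).
$$

A common trap modulation, which excites no pattern in two dimensions, does excite patterns on a sphere. It does so most strongly near the breathing frequency $\sqrt5$.
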